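\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\ThSC}{\mathsf{ThSC}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\err}{\mathrm{err}}

\title{Sublinear Set Cover and Metric Steiner Tree\\ via a Short Potential Argument}
\author{Claude}
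\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a theorem of Mahabadi, Roghani, Tarnawski and Vakilian [ITCS'25]: for a set system $(\cU,\cF)$ accessed by membership queries, the difference between $|\cU|$ and the size of a minimum set cover has a $(1/2,\eps|\cU|)$-multiplicative-additive estimate computable in $\Ot(|\cF|^{5/3})$ time. Their proof, and the recent improvement of the exponent to $3/2$, rest on a long analysis of random greedy maximal matching in multigraphs.

\medskip
We give a two-page proof, with exponent $3/2$, that uses only textbook tail inequalities. The matching analysis becomes a half-page potential argument, adapted from work of Dalirrooyfard, Makarychev and Mitrovi\'c on independent sets.

\medskip
We also give a direct proof of the theorem's application, a $(2-\eta)$-estimate of the metric Steiner tree cost with $\Ot(n^{5/3})$ queries. Earlier proofs go through the structural theorem of Chen, Khanna and Tan [SODA'23]. The only algorithmic result that ours imports is the estimator for the weight of a minimum spanning tree.
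\end{abstract}

\section{Introduction}

A Steiner tree joins a prescribed set of terminals and may pass through other points on the way. Finding a cheapest one is NP-hard, and it can be approximated within a factor $\ln 4+\eps$ in polynomial time~\cite{BGRS13}. We consider algorithms that estimate its cost in a metric after reading a vanishing fraction of the distances.

\begin{definition}[Sublinear Metric Steiner Tree]
An instance is an $n$-point metric $(V,w)$ with terminals $T\subseteq V$. The sets $V$ and $T$ are known, and a query reveals one distance. Let $\ST$ be the least weight of a tree that contains $T$. A \emph{$\lambda$-estimate} is a number in $[\ST,\lambda\cdot\ST]$.
\end{definition}

The weight of a minimum spanning tree on $T$ lies between $\ST$ and $2\,\ST$, and Czumaj and Sohler~\cite{CS09} approximate it with $\Ot(|T|)$ queries. Chen, Khanna and Tan~\cite{CKT23} were the first to go below the factor $2$ with subquadratically many queries, namely $\Ot(n^{13/7})$. Their algorithm is built around the following problem.

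\begin{definition}[Threshold Set Cover]
Let $\cF$ be a family of sets whose union is $\cU$, and let $\SC(\cU,\cF)$ be the least number of them that cover $\cU$. A query reveals whether a given element lies in a given set. The task is to estimate $\ThSC(\cU,\cF)=|\cU|-\SC(\cU,\cF)$. A \emph{$(\gamma_1,\gamma_2)$-approximation} is a number between $\gamma_1\ThSC(\cU,\cF)-\gamma_2$ and $\ThSC(\cU,\cF)$.
\end{definition}

The main theorem of Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV25} gives a $(1/2,\eps|\cU|)$-approximation in $\Ot(|\cF|^{5/3})$ time. From it they obtain a $(2-\eta)$-estimate of $\ST$ with $\Ot(n^{5/3})$ queries. Most of the work lies in extending Behnezhad's analysis~\cite{Beh21} of random greedy maximal matching to multigraphs and simulating it with membership queries. The same authors recently lowered both exponents to $3/2$ and proved this tight for Steiner tree~\cite{MRTV26}. That paper reuses the matching machinery of~\cite{MRTV25} and adapts the structural theorem of~\cite{CKT23}.

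\subsection{Our Results}

Our main contribution is a short proof of the set cover theorem of~\cite{MRTV25}.

\begin{theorem}[Threshold Set Cover]\label{thm:sc}
For every fixed $\eps\in(0,1)$, a randomized algorithm with membership queries to $(\cU,\cF)$ returns, with high probability, a $(1/2,\eps|\cU|)$-approximation of $\ThSC(\cU,\cF)$ in time $\Ot(|\cF|^{3/2})$, and so within time $\Ot(|\cF|^{5/3})$.
\end{theorem}

The exponent $3/2$ is already reached in~\cite{MRTV26}; what is new is the proof. It occupies Sections~\ref{sec:sc} and~\ref{sec:rgmm}. It does without the double counting over permutations, the round complexity of parallel greedy~\cite{FN18}, the sampling of random neighbors, and the simulation lemma of~\cite{Beh21} on which~\cite{MRTV25} relies.

In Section~\ref{sec:steiner} the same two tools give the Steiner tree theorem of~\cite{MRTV25}, with no appeal to the reduction or the structural theorem of~\cite{CKT23}.

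\begin{theorem}[Metric Steiner Tree]\label{thm:st}
Let $\eta=10^{-5}$. A randomized algorithm returns, with high probability, a $(2-\eta)$-estimate of $\ST$ using $\Ot(n^{5/3})$ distance queries.
\end{theorem}

As in~\cite{MRTV25}, this theorem counts queries only. We do not recover the stronger Steiner tree bound of~\cite{MRTV26}.

\section{Technical Overview}

We keep the plan of~\cite{CKT23,MRTV25}: set aside large sets and frequent elements, and estimate the size of a maximal matching among the remaining elements.

\paragraph{First step: a single sparsification.}
Suppose there are $n$ sets and $k$ elements. Large sets are removed by the sequential sampling pass of~\cite{MRTV25}. Frequent elements need no pass of their own. We call an element frequent if it lies in more than $n/(\eps k)$ sets, and we check this when we meet it. As in~\cite{CKT23}, a few random sets cover such elements cheaply, but those sets occur only in the analysis. For any other element, reading all its sets in full costs $n/\eps$ queries, so we simply list its whole neighborhood. A different threshold device, capping the incidence lists, serves this purpose in~\cite{MRTV26}.

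\paragraph{Second step: a potential for the matching oracle.}
The standard oracle~\cite{NO08,YYI09,Beh21} decides whether $v$ is matched by going through its edges in random order and recursing on their other ends. We follow its cost as the edges arrive. The arrival of $uv$ adds the cost of $u$ to the cost of $v$, and $v$ may pass this amount on to each of its $D$ unmatched neighbors. But each of those $D$ edges was equally likely to arrive first, in which case $v$ would have been matched and would never have paid for $u$. The two effects cancel.

This cancellation is the idea behind the supermartingale of Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM24,DMM26} for random greedy independent sets. Their theorem, applied to the line graph, gives a bound in terms of pairs of adjacent edges, while we need one in terms of edges. We therefore run the argument on the matching oracle itself, with one running cost per vertex in place of their families of paths. Parallel edges then need no attention.

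\paragraph{Third step: prizes in place of clusters.}
For Steiner tree we order the terminals and charge each one its bottleneck distance to the earlier ones. This is the elder rule of single-linkage clustering, and the charges sum to the spanning tree weight. Connecting a terminal to any earlier terminal saves its charge, and such savings add up across all distance scales. So we can work with one matching problem on individual terminals. Its edges are profitable three-terminal stars, the objects used by Zelikovsky~\cite{Zel93}.

\section{Preliminaries}\label{sec:prelim}

The notation $\Ot$ hides factors polylogarithmic in $n$ and polynomial in $1/\eps$. High probability means $1-n^{-c}$ for any desired constant $c$. We write $f(A)=\sum_{a\in A}f(a)$.

\subsection{Probabilistic Tools}

Besides the inequalities of Markov and Chebyshev, we use the following two facts.

\begin{proposition}[Chernoff Bound]\label{prop:chernoff}
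Let $B$ be binomial. If $\E B\le\mu$, then $\Pr[B\ge 3\mu/2]\le e^{-\mu/12}$. If $\E B\ge2\mu$, then $\Pr[B\le 3\mu/2]\le e^{-\mu/16}$.
\end{proposition}

\begin{observation}\label{obs:median}
Suppose that, with probability at least $2/3$, an algorithm stops within a known budget $Q$ and outputs a number in a target interval. Make $O(\log n)$ independent runs, aborting with output $0$ any run that exceeds $Q$. The median output lies in the interval with high probability.
\end{observation}

\subsection{Graph Theory}

Let $H$ be a loopless multigraph in which some edges are declared \emph{valid}. Give each edge an independent uniform \emph{rank} $\pi(e)\in[0,1)$. The \emph{random greedy matching} scans all edges by increasing rank, and takes an edge if it is valid and both its ends are still \emph{free}, that is, unmatched. The result is a maximal matching among the valid edges. We access it through the following oracle, which stores no answers.

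\begin{algorithm}[H]
\caption{$\Free(v,t)$: is $v$ free after the edges of rank less than $t$ are scanned?}
\For{each edge $e=vu$ with $\pi(e)<t$, by increasing rank}{
  \emph{Examine} $e$ to learn whether it is valid.\\
  \lIf{$e$ is valid and $\Free(u,\pi(e))$}{\Return false}
}
\Return true
\end{algorithm}

\section{Sublinear Algorithm for Set Cover}\label{sec:sc}

Put $k=|\cU|$, $n=|\cF|$ and $\chi=\ThSC(\cU,\cF)$. We assume $\eps\le1/4$ and aim for additive error $4\eps k$; rescaling $\eps$ then gives Theorem~\ref{thm:sc}.

Two ranges of $k$ are immediate. If $k\ge2n$, return $k-n$, which lies in $[k/2,\chi]$. If $k\le\sqrt n/\eps$, read the whole input, pair up elements greedily within each set in turn, and return the number $m$ of these disjoint pairs. The pairs give a cover of size at most $k-m$, and the $k-2m$ unpaired elements need distinct sets, so $m\le\chi\le2m$. In the remaining range, set
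\[
\alpha=k/\sqrt n>1/\eps,\qquad \beta=n/(\eps k)>1 .
\]

\paragraph{Set Sparsification.} The first step is essentially Algorithm~2 of~\cite{MRTV25}.

\begin{lemma}\label{lem:sparsify}
Consider $n$ sets over $k=\Ot(n)$ elements, and any $\alpha\ge1$. With high probability, in $\Ot(n+nk/\alpha)$ time we can \emph{select} at most $k/\alpha$ sets, each of size more than $\alpha$, and \emph{mark} their elements, so that every set has fewer than $2\alpha$ unmarked elements.
\end{lemma}

\begin{proof}
Let $j=\lceil C(k/\alpha)\log n\rceil$ for a large constant $C$, and let $\mu=j\alpha/k$. For each set $S$ in turn, draw $j$ independent uniform elements. If at least $3\mu/2$ draws are unmarked members of $S$, select $S$ and mark its elements using $k$ queries. By Proposition~\ref{prop:chernoff} and a union bound, with high probability each selected set had more than $\alpha$ unmarked elements at its turn, and each other set had fewer than $2\alpha$. So at most $k/\alpha$ sets are selected, and the time is $O(nj+k+k^2/\alpha)$.
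\end{proof}

\paragraph{The Auxiliary Multigraph.} An unmarked element is \emph{frequent} if it lies in more than $\beta$ sets, and \emph{active} otherwise. The multigraph $H$ has the unmarked elements as vertices. It has an edge $(\{u,v\},S)$ whenever $u\ne v$ are unmarked members of $S$ and at least one of them is active. The edge is valid if both are active. Let $Y$ be the set of elements that are marked, frequent, or matched by the random greedy matching of $H$. Neither $H$ nor $Y$ is constructed.

\begin{algorithm}[H]
\caption{Estimating $\chi$}\label{alg:sc}
Select sets and mark elements by Lemma~\ref{lem:sparsify}.\\
\For{$\lceil1/\eps^2\rceil$ independent trials, each with fresh ranks}{
  Draw $v\in\cU$ uniformly and test whether $v\in Y$, calling $\Free(v,1)$ if $v$ is active.
}
\Return $fk/2-3\eps k$, where $f$ is the fraction of trials with $v\in Y$.
\end{algorithm}

\medskip
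In the analysis we condition on a successful outcome of Lemma~\ref{lem:sparsify}.

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:approx}
For every choice of ranks, $|Y|/2-2\eps k\le\chi\le|Y|$.
\end{lemma}

\begin{proof}
The elements outside $Y$ are active and unmatched, so by maximality no set contains two of them. Hence $\SC(\cU,\cF)\ge k-|Y|$.

For the other inequality, build a random cover. Take the at most $k/\alpha\le\eps k$ selected sets. Take each set independently with probability $1/\beta$, which adds $\eps k$ sets in expectation. Then take the set of each matching edge, and one set for each element that is still uncovered. A frequent element is missed by the random sets with probability at most $(1-1/\beta)^\beta\le1/2$. So in the last two steps each element of $Y$ accounts for at most half a set in expectation, and each other element for at most one. Thus $\SC(\cU,\cF)\le2\eps k+|Y|/2+(k-|Y|)$.
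\end{proof}

\subsection{Time Complexity}

The next lemma is proved in Section~\ref{sec:rgmm}.

\begin{lemma}\label{lem:oracle}
In any loopless multigraph, $\Free(v,1)$ returns true exactly when the random greedy matching leaves $v$ free. If each examination of an edge $e$ costs $c(e)\ge0$, then
\[
\sum_v\E\big[\text{cost of }\Free(v,1)\text{, including its recursive calls}\big]\le2\sum_e c(e).
\]
\end{lemma}

\begin{lemma}\label{lem:time}
A trial of Algorithm~\ref{alg:sc} takes $\Ot(n^{3/2})$ expected time.
\end{lemma}

\begin{proof}
With $n$ queries we find the sets containing an unmarked element, and so learn whether it is active. If it is, we read these sets with at most $\beta k=n/\eps$ further queries, list its at most $2\alpha\beta=2\sqrt n/\eps$ edges, and sort them by rank. Ranks are drawn at first use and kept in a dictionary; $O(\log n)$ bits per rank rule out ties with high probability. The oracle is called only on active elements. So starting a trial takes $\Ot(n)$ time, and so does examining an edge and setting up the call at its other end.

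Every edge has an active end, so $H$ has at most $2k\alpha\beta$ edges. By Lemma~\ref{lem:oracle} with $c\equiv1$, a uniformly random start leads to at most $4\alpha\beta=4\sqrt n/\eps$ examinations in expectation.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
The fraction $f$ has mean $\E|Y|/k$ and variance at most $\eps^2/4$. By Chebyshev's inequality, $fk/2$ is within $\eps k$ of $\E|Y|/2$ with probability at least $15/16$. In that case Lemma~\ref{lem:approx} puts the output in $[\chi/2-4\eps k,\chi]$. Sparsification takes $\Ot(n^{3/2})$ time. By Lemma~\ref{lem:time} and Markov's inequality, so do the trials, with probability at least $9/10$. Observation~\ref{obs:median} finishes the proof.
\end{proof}

\begin{remark}
Theorem~3 of~\cite{MRTV25} is the variant in which $\cF$ contains all singletons and sets of size two may not be used. For this variant, form no pairs or edges from sets of size two; we learn the size of a set when we read it. Selected sets have size more than $\alpha>2$. In Lemma~\ref{lem:approx}, replace each random set of size two by two singletons. This turns $2\eps k$ into $3\eps k$, so we return $fk/2-4\eps k$. Nothing else changes.
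\end{remark}

\section{Random Greedy Maximal Matching on Multigraphs}\label{sec:rgmm}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Let $e_1,\dots,e_m$ be the edges in rank order. \emph{Time $i$} is the moment after $e_1,\dots,e_i$ are scanned. Let $\Free_i(v)$ be the call at $v$ that sees only these $i$ edges, and let $C_i(v)$ be its cost. The call $\Free_{i+1}(v)$ behaves like $\Free_i(v)$, with one exception. If $\Free_i(v)$ returns true and $e_{i+1}=vu$, it goes on to examine $e_{i+1}$ and, if this edge is valid, to call $\Free_i(u)$. By induction, $\Free_i(v)$ returns true exactly when $v$ is free at time $i$.

Replace each edge by two opposite arcs. An arc $a$ from $u$ to $v$ along $e$ is \emph{open} if $e$ is unscanned and $v$ is free. Its \emph{load} at time $i$ is
\[
\ell_i(a)=\begin{cases}c(e)+C_i(u)&\text{if $e$ is valid,}\\ c(e)&\text{otherwise.}\end{cases}
\]
By the previous paragraph, costs change in just one way: when the edge of an open arc $a$ is scanned, the cost of the head of $a$ grows by $\ell_i(a)$. Define
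\[
\Phi_i=\sum_v C_i(v)+\sum_{a\text{ open at time }i}\ell_i(a).
\]
Then $\Phi_0=2\sum_e c(e)$, and $\Phi_m$ is the total cost to be bounded. It suffices to show that $\Phi$ does not increase in expectation.

Condition on $e_1,\dots,e_i$, so that $e_{i+1}$ is uniform among the other $m-i$ edges. Closed arcs never reopen, so $\Phi_{i+1}-\Phi_i$ is a sum of gains and losses caused by the arcs open at time $i$. Fix such an arc $a$, with edge $e$ and head $v$. Let $D$ be the number of valid unscanned edges, other than $e$, that join $v$ to a free vertex.
\begin{itemize}
\item \emph{Gain.} If $e_{i+1}=e$, then $\ell_i(a)$ is added to the cost of $v$, and hence to the load of each valid arc leaving $v$. At most $D$ of these arcs remain open. The expected gain is at most $(1+D)\,\ell_i(a)/(m-i)$.
\item \emph{Loss.} The arc $a$ closes if $e_{i+1}=e$. It also closes if $e_{i+1}$ is one of the $D$ edges, since $v$ is then matched. In both cases $\ell_i(a)$ leaves the sum. The expected loss is at least $(1+D)\,\ell_i(a)/(m-i)$.
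\end{itemize}
Summing over $a$ gives $\E[\Phi_{i+1}\mid e_1,\dots,e_i]\le\Phi_i$.
\end{proof}

\section{Connection to Steiner Tree}\label{sec:steiner}

Now let $n=|V|$ and $k=|T|\ge2$, and let $\MST$ be the weight of a minimum spanning tree on $T$. Recall that $\ST\le\MST\le2\,\ST$. The \emph{row} of a point is the list of its $n$ distances. Fix
\[
\kappa=1/72,\qquad\eta=10^{-5},\qquad\gamma=10^{-6}.
\]

\begin{proposition}[\cite{CS09}]\label{prop:cs}
With $\Ot(k)$ queries one can compute a number $\mu$ such that $(1-\gamma)\mu\le\MST\le\mu$ with probability at least $0.99$.
\end{proposition}

We divide all distances by $\mu$ and assume from now on that $1-\gamma\le\MST\le1$. Doubling the spanning tree and shortcutting gives a tour through any set of terminals. Hence
\begin{equation}\label{eq:pack}
\text{if $j\ge2$ terminals are pairwise more than $r$ apart, then }j\le2/r.
\end{equation}

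\subsection{Algorithm at a High Level}

Fix any order on $T$, with first terminal $t_1$. Let $d$ be a nonnegative weight function on pairs of terminals. For $v\ne t_1$, let $\delta_d(v)$ be the least $x$ such that $v$ can reach an earlier terminal by hops between terminals, each of weight at most $x$. Put $\delta_d(t_1)=0$ and $\delta=\delta_w$.

\begin{lemma}\label{lem:elder}
The sum $\delta_d(T)$ is the weight of a minimum spanning tree of $T$ under $d$. Moreover, if a set $Z$ of edges on $V$ connects each terminal of $D\subseteq T$ to an earlier terminal, then $\MST-\ST\ge\delta(D)-w(Z)$.
\end{lemma}

\begin{proof}
Consider the graph on $T$ formed by the pairs of weight at most $x$. The terminals with $\delta_d(v)>x$ are the first terminals of its components, except for $t_1$. By Kruskal's algorithm, their number equals the number of edges heavier than $x$ in a minimum spanning tree. Integrating over $x\ge0$ gives the first statement.

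For the second, obtain $d$ from $w$ by giving weight zero to every pair connected by $Z$. Then $\delta_d\le\delta$, and $\delta_d$ vanishes on $D$. Adding $Z$ to a minimum spanning tree under $d$, with the zeroed pairs omitted, connects $T$ at cost at most $w(Z)+\MST-\delta(D)$.
\end{proof}

We work with a lower bound on $\delta$ that is cheap to evaluate. Let $X$ be the set of powers of $1+\gamma$ in $[\gamma/k,1]$, so $|X|=O(\log n)$.

\begin{lemma}\label{lem:prize}
There is a \emph{prize} function $p:T\to X\cup\{0\}$ with $p\le\delta$ and $p(T)\ge1-6\gamma$, any value of which can be computed deterministically with $\Ot(n)$ queries.
\end{lemma}

\begin{definition}[Good Pair]
Let $u\ne v$ be terminals. For a \emph{center} $s\in V$ and an \emph{anchor} $o\in T$ earlier than both $u$ and $v$, the \emph{gain} of $\{u,v\}$ is
\[
p(u)+p(v)-w(s,u)-w(s,v)-w(s,o).
\]
If the gain is at least $\kappa(p(u)+p(v))$ for some anchor, then the pair is \emph{good} and $s$ is a \emph{witness}.
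\end{definition}

Since $w(s,v)+w(s,o)\ge w(v,o)\ge\delta(v)\ge p(v)$, the gain is at most $p(u)-w(s,u)$. So a good pair with witness $s$ satisfies
\begin{equation}\label{eq:good}
w(s,u)\le(1-\kappa)p(u)\qquad\text{and}\qquad p(u)\ge\text{gain}\ge\kappa(p(u)+p(v))>0,
\end{equation}
and the same holds with $u$ and $v$ exchanged.

\begin{lemma}\label{lem:structure}
If $2\,\ST-p(T)\le\ST/1300$, then every $Y\subseteq T$ that meets all good pairs has $p(Y)\ge\ST/72$.
\end{lemma}

Lemmas~\ref{lem:prize} and~\ref{lem:structure} are proved in Sections~\ref{sec:prize} and~\ref{sec:structure}. The algorithm defines a set that meets all good pairs and estimates its prize. A small prize shows that $\ST$ is bounded away from $\MST/2$. The set is chosen so that a large prize shows that $\ST$ is bounded away from $\MST$.

\subsection{Implementation of the Algorithm}

Set
\[
\alpha=n^{1/3},\qquad\beta=n|X|/\gamma,\qquad\Lambda=\alpha/\beta,\qquad\rho=\kappa\Lambda/2 .
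\]
A terminal is \emph{heavy} if $p(v)>\Lambda$, and \emph{light} if $0<p(v)\le\Lambda$.

\paragraph{Step 1: Pairs with a heavy terminal.}
Scan $T$ in order, adding a terminal to $N$ if it is more than $\rho$ away from all current members. Query the rows of $N$ and compute $p$ on $N$. Among the pairs $\{u,v\}\subseteq N$ that have gain at least $\frac\kappa2(p(u)+p(v))$ for some center in $V$ and anchor in $N$, choose a maximal disjoint family. Let $Y_0$ be its union.

\begin{claim}\label{clm:heavy}
$Y_0$ meets every good pair with a heavy terminal, and $\MST-\ST\ge\frac\kappa2p(Y_0)$.
\end{claim}

\begin{proof}
A terminal outside $N$ is within $\rho$ of an earlier member of $N$, so its prize is at most $\rho$. In a good pair with a heavy terminal, both prizes exceed $\kappa\Lambda$ by~\eqref{eq:good}, so both terminals lie in $N$. If the anchor is outside $N$, move it to an earlier member of $N$ within distance $\rho$. This lowers the gain by at most $\rho\le\frac\kappa2(p(u)+p(v))$. By maximality, $Y_0$ meets the pair. For the inequality, apply Lemma~\ref{lem:elder} with $D=Y_0$ and the three-edge stars of the chosen pairs.
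\end{proof}

\paragraph{Step 2: Pairs of light terminals.}
Define a set system, with one set for each $s\in V$, by
\[
\cU=\{(v,x)\in T\times X:x\le\Lambda\},\qquad S_s=\{(v,x)\in\cU:w(s,v)\le(1-\kappa)x\}.
\]
A membership query is one distance query. Apply Lemma~\ref{lem:sparsify}, unless $\cU$ is empty. It selects at most $n|X|/\alpha=\gamma/\Lambda$ sets, and we condition on its success.

Identify each light terminal $v$ with the element $(v,p(v))$. An unmarked light terminal is \emph{frequent} if it lies in more than $\beta p(v)$ sets, and \emph{active} otherwise. No other element is active. The multigraph $H$ on $\cU$ has an edge $(\{a,b\},s)$ whenever $a$ is active, $a\in S_s$ and $b\ne a$. The edge is valid if $b$ is also active and $s$ is a witness for $\{a,b\}$. Let $Y_1$ be the set of light terminals that are marked, frequent, or matched by the random greedy matching of $H$.

\begin{claim}\label{clm:light}
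For every choice of ranks, $Y_1$ meets every good pair of light terminals, and $\MST-\ST\ge\frac\kappa2p(Y_1)-2\gamma$.
\end{claim}

\begin{proof}
If a good pair of active terminals has witness $s$, then both lie in $S_s$ by~\eqref{eq:good}. So they span a valid edge, and one of them is matched. This proves the first statement.

For the second we apply Lemma~\ref{lem:elder} to a union of stars that serve disjoint groups of terminals. A matched pair $\{u,v\}$ contributes at least $\kappa(p(u)+p(v))$ to $p(D)-w(Z)$. For a nonempty group $A\subseteq S_s$ of light terminals, join $s$ to all of $A$ and put all but the first of them in $D$. This contributes at least $\kappa p(A)-\max_{v\in A}p(v)$.

Group the marked light terminals by a selected set containing them. The subtracted maxima total at most $\Lambda\cdot\gamma/\Lambda=\gamma$. Next, pick each $(s,x)\in V\times X$ independently with probability $\min\{1,1/(\beta x)\}$. Put a frequent terminal $v$ in the group of a picked $(s,p(v))$ with $v\in S_s$, if there is one. This happens with probability at least $1/2$. The subtracted maxima of these groups total at most $\sum_{s,x}x/(\beta x)=\gamma$ in expectation. So some outcome has $p(D)-w(Z)\ge\frac\kappa2p(Y_1)-2\gamma$.
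\end{proof}

\paragraph{Step 3: The estimate.}
Make $\lceil100\alpha/\gamma^2\rceil$ independent trials with fresh ranks. Each draws $v\in V$ uniformly and records $n\,p(v)$ if $v\in Y_1$, and $0$ otherwise. Let $\hat y$ be $p(Y_0)$ plus the average record. Output $1-\eta$ if $\hat y\ge1/200$, and $1$ otherwise.

\subsection{Query Complexity Analysis and Proof of Theorem~\ref{thm:st}}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
\emph{Queries.} By~\eqref{eq:pack}, $|N|\le2/\rho=\Ot(n^{2/3})$. So Step~1 uses $\Ot(n^{5/3})$ queries, as does the sparsification in Step~2.

With $\Ot(n)$ queries we can classify an element and find the sets that contain it. At an active $a$, we can then list the edges $(\{a,b\},s)$ with $a\in S_s$ in rank order, with no further queries. Any other edges at $a$ are invalid, and skipping them only saves queries. To examine $(\{a,b\},s)$, we first check with one query whether $b$ is an unmarked member of $S_s$. If it is not, the edge is invalid. If it is, we classify $b$ and query the row of $s$, which decides validity with $\Ot(n)$ queries.

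There are at most $\beta p(T)\le\beta$ pairs $(a,s)$ with $a$ active and $a\in S_s$. So $H$ has at most $\beta|\cU|=\Ot(n^2)$ edges, and at most $2\alpha\beta=\Ot(n^{4/3})$ of them have two unmarked ends in $S_s$. Thus $\sum_ec(e)=\Ot(n^{7/3})$. A trial starts at a given terminal with probability $1/n$, so by Lemma~\ref{lem:oracle} it uses $\Ot(n^{4/3})$ queries in expectation. By Markov's inequality, the trials use $\Ot(n^{5/3})$ queries in all with probability at least $9/10$.

\emph{Accuracy.} Let $y=p(Y_0)+\E\,p(Y_1)$. A record has mean $\E\,p(Y_1)$ and second moment at most $n\Lambda\,p(T)\le\alpha$. By Chebyshev's inequality, $|\hat y-y|\le\gamma$ with probability at least $0.99$. Assume this holds, and recall that $(1-\gamma)/2\le\ST\le1$.

If $\hat y\ge1/200$, then $y\ge1/250$. Averaging Claims~\ref{clm:heavy} and~\ref{clm:light} gives $\MST-\ST\ge\frac\kappa4y-\gamma\ge\eta$. Hence
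\[
\ST\le1-\eta\le(2-\eta)(1-\gamma)/2\le(2-\eta)\ST .
\]

If $\hat y<1/200$, then $y<1/150<\ST/72$. So for some ranks the set $Y_0\cup Y_1$, which meets every good pair, has prize less than $\ST/72$. By Lemmas~\ref{lem:structure} and~\ref{lem:prize}, $(2-\frac1{1300})\ST>p(T)\ge1-6\gamma$. Hence $\ST\le1\le(2-\eta)\ST$.

All the events we assumed hold together with probability at least $2/3$, and Observation~\ref{obs:median} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prize}}\label{sec:prize}

We use a truncated exploration in the style of~\cite{CS09}. Let $L=\lceil4|X|/\gamma^2\rceil$. To \emph{test} $v\ne t_1$ at $x\in X$, start with $v$ as the only \emph{pivot} and repeat the following. Query the rows of the pivots, and let $B$ be the set of terminals within $(1+\gamma)x$ of a pivot.
\begin{itemize}
\item If $B$ contains a terminal earlier than $v$, or there are $L$ pivots, reject.
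\item Otherwise, if every terminal of $B$ is within $\gamma x$ of a pivot, accept.
\item Otherwise, add as a pivot the first terminal of $B$ that is more than $\gamma x$ from all pivots.
\end{itemize}
Let $p(v)$ be the largest accepted $x$, or $0$ if there is none or $v=t_1$. This takes $O(|X|Ln)$ queries. On acceptance, $B$ is closed under hops of length at most $x$ and contains no terminal earlier than $v$. So $p\le\delta$.

The terminals with $\delta(v)\le2\gamma/k$ contribute at most $2\gamma$ to $\delta(T)$. For any other $v$, take $x\in X$ with $(1+\gamma)x<\delta(v)\le(1+\gamma)^2x$. If the test at $x$ accepts, then $p(v)\ge(1-2\gamma)\delta(v)$. Otherwise say that $v$ \emph{fails at $x$}.

Under hops of length at most $(1+\gamma)x$, a terminal $v$ that fails at $x$ is the first of its component, and its test never leaves that component. So the test found $L$ pivots there. If $j\ge1$ terminals fail at $x$, their components are distinct, and we get $jL$ terminals that are pairwise more than $\gamma x$ apart. By~\eqref{eq:pack}, these $j$ terminals contribute at most $2xj\le4/(\gamma L)\le\gamma/|X|$ to $\delta(T)$. Summing over $x$, we obtain $p(T)\ge(1-2\gamma)(\MST-3\gamma)\ge1-6\gamma$. \qed

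\subsection{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

Let $\Delta=2\,\ST-p(T)$. We will find disjoint pairs, with centers and anchors, of total gain at least
\begin{equation}\label{eq:target}
\ST/18-18\Delta .
\end{equation}
This suffices. For $\Delta\le\ST/1300$ the total is at least $\ST/24$, and the pairs that are not good contribute at most $\kappa p(T)\le\ST/36$. So the good ones have total gain at least $\ST/72$. Each of them contains a terminal of $Y$, whose prize is at least the gain by~\eqref{eq:good}.

\paragraph{The tree.}
Root an optimal Steiner tree at $t_1$. Hang every terminal from its node as a new leaf, by an edge of length zero. Split nodes with more than two children using edges of length zero, and suppress nodes with one child. We get a binary tree of length $\ST$ with leaf set $T$, whose nodes are copies of points of $V$ and whose path distance $d$ dominates $w$. For three leaves, their median serves as a center, so their star costs at most the length of the subtree they span.

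Let $g(a)=d(a,T)$, which is zero at the leaves and at the root. Let $G$ be the sum of $g$ over the internal nodes. The \emph{waste} of an edge from a child $a$ to its parent $b$ is $d(a,b)+g(a)-g(b)\ge0$. The total waste is $W=\ST-G$. The distance from a leaf to an ancestor $b$ is $g(b)$ plus the waste on the way.

For an internal node $q$, take the first terminal in each of its two child subtrees. Call the earlier one $o_q$ and the later one $v_q$. The map $q\mapsto v_q$ is a bijection onto $T\setminus\{t_1\}$. Let $P(v_q)$ be the path from $v_q$ up to $q$, and let $P(t_1)$ be the path from $t_1$ to the root. These paths partition the edges, and $q$ also lies on $P(o_q)$. Write $\omega(v)$ for the waste on $P(v)$, so that $\omega(T)=W$, and define
\[
\err(q)=\omega(v_q)+\max\{0,\,2g(q)-p(v_q)\}.
\]
Writing $|P|$ for the length of a path, we have
\begin{equation}\label{eq:paths}
|P(v_q)|\le g(q)+\err(q),\qquad p(v_q)-|P(v_q)|\ge g(q)-\err(q),\qquad d(o_q,q)\le g(q)+\omega(o_q).
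\end{equation}

\begin{claim}\label{clm:err}
$W\le\Delta$ and $\sum_q\err(q)\le\Delta$.
\end{claim}

\begin{proof}
We first bound the minimum spanning tree of $T$ under $d$ by Mehlhorn's construction~\cite{Meh88}. Grow a shortest-path forest from $T$ inside the binary tree, with one component per terminal. For each edge $ab$ outside the forest, join the terminals of the components of $a$ and $b$, at cost at most $g(a)+d(a,b)+g(b)$. This connects $T$. Summed over all edges, the expression $g(a)+d(a,b)+g(b)$ equals $\ST+3G$. The forest edge by which an internal node $q$ is reached contributes $2g(q)$. By Lemma~\ref{lem:elder}, $\delta_d(T)\le\ST+G$.

To reach an earlier terminal, $v_q$ must leave its child subtree of $q$. The hop that does so passes through $q$, so $\delta_d(v_q)\ge2g(q)$. Also $\delta_d\ge\delta\ge p$. Therefore
\[
W+\sum_q\max\{0,\,2g(q)-p(v_q)\}\le W+\delta_d(T)-p(T)\le W+\ST+G-p(T)=\Delta.\qedhere
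\]
\end{proof}

Call an internal node $q$ \emph{low} if $g(q)<6\,\omega(o_q)$. Let $G_{\mathrm{low}}$ be the sum of $g$ over the low nodes. We build two families of disjoint pairs. The first is profitable when $G_{\mathrm{low}}$ is large, and the second when it is small.

\paragraph{First family: three consecutive low nodes.}
Fix a terminal $o$. The low nodes with $o_q=o$ lie on $P(o)$, within distance $7\omega(o)$ of $o$. Group them into consecutive triples along this path, discarding at most two. The discarded values of $g$ total at most $12\omega(o)$.

Consider a triple $q_1,q_2,q_3$ that spans a subpath of length $z$, numbered so that $v_{q_1}$ is the earliest of its three terminals. Take the pair $\{v_{q_2},v_{q_3}\}$ with anchor $v_{q_1}$. These leaves are joined by the subpath and the three paths $P(v_{q_i})$. By~\eqref{eq:paths}, and since the values $g(q_i)$ differ by at most $z$, the gain is at least
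\[
g(q_2)+g(q_3)-g(q_1)-z-\sum_i\err(q_i)\ \ge\ \frac13\sum_ig(q_i)-3z-\sum_i\err(q_i).
\]
For a fixed $o$, the lengths $z$ total at most $7\omega(o)$. Summing over all $o$ and using Claim~\ref{clm:err}, the total gain is
\[
\Gamma_1\ge\tfrac13(G_{\mathrm{low}}-12W)-21W-\Delta\ge\tfrac13G_{\mathrm{low}}-26\Delta .
\]

\paragraph{Second family: a node and its parent.}
Let $q$ be an internal node whose parent $r$ is not low. Take the pair $\{v_q,v_r\}$ with anchor $o_r$, which is the first terminal below $r$ and differs from both. These leaves are joined by $P(v_q)$, $P(v_r)$ and the path from $o_r$ to $r$. By~\eqref{eq:paths}, the gain is at least
\[
g(q)-\omega(o_r)-\err(q)-\err(r)\ \ge\ g(q)-g(r)/6-\err(q)-\err(r).
\]
If instead the parent $r$ is low, we use that $g(q)$ is at most $g(r)$ plus the waste of $qr$. So the nodes $q$ whose parent exists and is not low have $\sum g(q)\ge G-2G_{\mathrm{low}}-W$. Their edges $qr$ form a forest of maximum degree three, which splits into three matchings. One matching carries at least a third of this sum, and its pairs are disjoint. Their total gain is
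\[
\Gamma_2\ge\tfrac13(G-2G_{\mathrm{low}}-W)-\tfrac16G-\Delta\ge\tfrac16G-\tfrac23G_{\mathrm{low}}-\tfrac43\Delta .
\]

Finally, $G=\ST-W\ge\ST-\Delta$, so $2\Gamma_1+\Gamma_2\ge\ST/6-54\Delta$. One of the two families therefore achieves~\eqref{eq:target}. \qed

\end{document}
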